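\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{properties}[theorem]{Standard properties}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\trans}{\mathsf T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}

\title{Frobenius--Stickelberger-type determinants for $(n,s)$ curves in mode powers with optimal derivative order}
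\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On an $(n,s)$ curve of genus $g$, a product of Baker--Akhiezer modes equals a
determinant whose bottom rows are Kleinian functions of an unrestricted
argument. These rows contain mixed derivatives whose order grows with the
size of the determinant. For hyperelliptic curves they are known to reduce to
polynomials in mode powers and their first derivatives. We carry out the
reduction on every smooth $(n,s)$ curve, $n<s$, and find exactly how many
derivatives it needs. The rows are polynomials in $g$ mode powers and their
derivatives in one fixed direction up to order $m$, where $m=n-1$ for even
$n$ and $m=n$ for odd $n$. This order is independent of the genus and of the
size of the determinant, and there is no smooth $(n,s)$ curve on which a lower
order suffices. If denominators are allowed, first derivatives are always
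enough. Trigonal and tetragonal examples illustrate the construction.
\end{abstract}

\section{Introduction}\label{sec:introduction}

The elliptic determinant of Frobenius and Stickelberger \cite{FS} has been
carried to higher genus in several stages. The formulas of \^Onishi for
hyperelliptic curves \cite{Onishi} and of Nakayashiki for $(n,s)$ curves
\cite{Nakayashiki} have all their arguments on the curve. Hesketh recently
freed one argument $z\in\C^g$ and gave the $g$ rows that depend on it as
linear combinations of Kleinian functions \cite[Theorem~4.1]{Hesketh}. These
rows encode the solution of the Jacobi inversion problem. On a hyperelliptic
curve that solution needs only the functions $\wp_{gj}$ and $\wp_{ggj}$
\cite{Mumford,BEL1997}. The solutions for trigonal and general $(n,s)$ curves
also use functions such as $\wp_{g-1,j}$, which are not derivatives of the
$\wp_{gj}$ \cite{BEL2000,BernatskaLeykin}. Matrix models of the affine
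Jacobian provide another set of coordinates \cite{SmirnovZeitlin}.

The distinction matters for wave interactions. Up to an affine change, the
functions $\wp_{gj}$ are the powers of $g$ Baker--Akhiezer (BA) modes, the
coordinate $z_g$ is the propagation variable, and the determinant is a
wave-mixing product \cite{Hesketh,HeskethBA}. To compare mixing terms with
power terms in a Hamiltonian, one wants the determinant in terms of the powers
and their derivatives along $z_g$ alone. For $n=2$, Hesketh showed that it is
a polynomial in the powers and their first derivatives
\cite[Proposition~5.1]{Hesketh}. He asked which powers and derivatives suffice
on other $(n,s)$ curves, and reported sufficient conditions for the trigonal
case in supplementary material \cite[\S7]{Hesketh}.

We answer this question for every smooth $(n,s)$ curve with $n<s$. Put
\begin{equation}\label{eq:m}
m=\begin{cases}n-1,&n\text{ even},\\ n,&n\text{ odd}.\end{cases}
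\end{equation}
Every bottom-row entry, for every size of determinant, is a polynomial in $g$
mode powers and their derivatives along $z_g$ of order at most $m$. On each
individual curve the order $m-1$ fails, both for the rows and for the mixing
product itself. Rational expressions need only first derivatives. The
evaluation of the determinant is taken from \cite{Hesketh}, and our tools from
KP theory are classical \cite{Krichever,Dickey,FRZ}. The new results are the
bound \eqref{eq:m}, its optimality and the rational form. The bound comes from
a spanning property of the polynomials $(\kappa+1)^i-\kappa^i$. Optimality
comes from divisors that contain all but one point of a fibre of $x$.

It follows that the same mode-power data generate all Abelian functions with
poles only on the theta divisor, including mixing products with arbitrary
shifts. The powers obey a closed polynomial system of ordinary differential
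equations of order $m+1$, and this order is minimal. The generation statement
extends to any pointed compact Riemann surface.

Section~\ref{sec:setting} collects notation and known facts.
Sections~\ref{sec:products} and~\ref{sec:differences} contain the lemmas on BA
functions and on polynomials. The main theorem is proved in
Section~\ref{sec:main} and applied in Section~\ref{sec:application}, and
Section~\ref{sec:examples} treats the cases $n=2,3,4$.

\section{Setting}\label{sec:setting}

\begin{definition}[Curve and monomials]\label{def:curve}
Let $2\le n<s$ be coprime. Let $X$ be the smooth affine curve
\[
F(x,y)=y^n-x^s-\sum_{an+bs<ns}\lambda_{ab}\,x^ay^b=0,
\]
completed by one point $\infty$. Its genus is $g=\frac12(n-1)(s-1)$. We expand
at $\infty$ in a variable $k$ with $x=k^n$ and $y=k^s(1+O(k^{-1}))$. Let
$\varphi_1=1,\varphi_2,\dots$ be the monomials $x^ay^b$, $b\le n-1$, listed by
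increasing pole order. A \emph{polynomial on $X$} is a linear combination of
them. By smoothness, these are all the meromorphic functions without finite
poles. Put
\[
\nu=\frac{dx}{F_y}=k^{-2g}\bigl(1+O(k^{-1})\bigr)\,dk,\qquad
du_j=\varphi_j\nu\quad(1\le j\le g),\qquad A(P)=\int_\infty^Pdu.
\]
The Laurent coefficients of $\varphi_i$ and $\nu$ lie in $\Q[\lambda]$, and
the leading ones equal $1$.
\end{definition}

The other normalizations allowed in \cite{Hesketh} reduce to this one by
constant rescalings and an exchange of $x$ and $y$. These changes do not affect
derivative orders.

Write $\cL(d)$ for the space of polynomials on $X$ of pole order at most $d$.
An integer $d$ is a pole order exactly when $2g-1-d$ is not. Hence
$\varphi_1,\dots,\varphi_g$ span $\cL(2g-1)$, the monomial $\varphi_{g+1+i}$
has pole order $2g+i$, and
\begin{equation}\label{eq:dimensions}
\varphi_{g+n}=y^{n-1},\qquad \cL(n-1)=\C,\qquad \dim\cL(2g-n-1)=g-n+1 .
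\end{equation}
An effective divisor of degree $g$ on $X\setminus\{\infty\}$ is
\emph{nonspecial} if no nonzero element of $\cL(2g-1)$ vanishes on it.

\begin{definition}[Sigma function and rows]\label{def:rows}
Let $\sigma$, $\zeta_j=\partial_j\log\sigma$,
$\wp_{ij}=-\partial_i\partial_j\log\sigma$ and the prime functions $\tilde E$
be as in \cite[\S2]{Hesketh}. For $\sigma(z)\ne0$, let $D(z)$ be the effective
divisor of degree $g$ with Abel image $z$. For a polynomial $\varphi$ on $X$,
the \emph{row entries} $\cR_j(\varphi)(z)$ are the numbers such that
$\varphi-\sum_{j=1}^g\cR_j(\varphi)(z)\,\varphi_j$ vanishes on $D(z)$.
Throughout, primes and superscripts $(a)$ denote derivatives with respect to
$z_g$.
\end{definition}

\begin{properties}\label{prop:standard}
We rely on the following known facts.
\begin{enumerate}
\item \emph{Riemann vanishing.} The divisors $D(z)$ with $\sigma(z)\ne0$ are
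exactly the nonspecial ones, and $D(z)$ is the zero divisor of
$P\mapsto\sigma(z-A(P))$. The function $\sigma$ is even or odd, and
$\tilde E(\infty,P)$ has no finite zero.
\item \emph{Quasi-periodicity.} There is an Abelian integral
$r(P)=k+O(k^{-1})$, holomorphic away from $\infty$, such that
$\zeta_g(z+A(P))+r(P)$ is single-valued in $P$. It is the second-kind integral
$\mathfrak r_g$ of \cite[\S2]{Hesketh}, minus the polynomial on $X$ that
removes all terms $k^d$ for which $d$ is a pole order.
\item \emph{Bordered evaluation} \cite[Lemma~3.1]{Hesketh}. For distinct finite
points $P_1,\dots,P_K$ with $\mu_i=A(P_i)$, put
\[
\cS_K(z)=\frac{\sigma(z+\sum_i\mu_i)\prod_i\sigma(z-\mu_i)}{\sigma(z)^{K+1}}\,
\frac{\prod_{i<j}\tilde E(P_i,P_j)}{\prod_i\tilde E(\infty,P_i)^{K+1}}.
\]
Then, with $1\le i,l\le K$ and $1\le j\le g$,
\begin{equation}\label{eq:bordered}
\cS_K(z)=(-1)^{gK}\det\begin{pmatrix}
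[\varphi_j(P_i)]&[\varphi_{g+l}(P_i)]\\[2pt]
\mathsf I_g&[\cR_j(\varphi_{g+l})(z)]\end{pmatrix}.
\end{equation}
\item \emph{The first column} \cite[Theorem~4.1]{Hesketh}. The function
$p_j=\cR_j(\varphi_{g+1})$ equals $\wp_{gj}$ plus a constant. The case $K=1$
of \eqref{eq:bordered} is
\begin{equation}\label{eq:q}
q(z;P):=\varphi_{g+1}(P)-\sum_{j=1}^gp_j(z)\varphi_j(P)
=\frac{\sigma(z+A(P))\,\sigma(z-A(P))}{\sigma(z)^2\,\tilde E(\infty,P)^2}.
\end{equation}
\end{enumerate}
\end{properties}

\begin{definition}[Mode powers]\label{def:powers}
Following \cite[\S5]{Hesketh}, the elementary modes at a finite point $E$ are
nonzero constant multiples of
$e^{\pm b^\trans z}\sigma(z\mp A(E))/\sigma(z)$, where $b\in\C^g$ is fixed.
Their product is the \emph{mode power} at $E$. By \eqref{eq:q} it is a nonzero
constant multiple of $q(z;E)$. Fix any nodes $E_1,\dots,E_g$ for which
$\mathsf V=[\varphi_j(E_l)]_{l,j=1}^g$ is invertible, and let
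$I_l=\gamma_l\,q(z;E_l)$ be their powers. The column $p=(p_1,\dots,p_g)^\trans$
is then
\begin{equation}\label{eq:nodes}
p=\mathsf V^{-1}\bigl[\varphi_{g+1}(E_l)-I_l/\gamma_l\bigr]_{l=1}^g .
\end{equation}
For $d\ge0$ put
\[
\cA_d=\C\bigl[I_l^{(a)}:1\le l\le g,\ a\le d\bigr]
=\C\bigl[p_j^{(a)}:1\le j\le g,\ a\le d\bigr].
\]
Adding further nodes does not enlarge this algebra.
\end{definition}

\section{Products of Baker--Akhiezer functions}\label{sec:products}

The polynomial $q$ is the product of a BA function and its dual,
\[
\psi(z;P)=\frac{\sigma(z+A(P))}{\sigma(z)\tilde E(\infty,P)}\,e^{z_gr(P)},
\qquad \bar\psi(z;P)=\psi(-z;P),\qquad q=\psi\bar\psi .
\]
The logarithmic derivative $h=\psi'/\psi=\zeta_g(z+A(P))-\zeta_g(z)+r(P)$ is
single-valued on $X$. The differential $q\nu$ has its only pole at $\infty$,
and so has no residue there. We can therefore write
\begin{equation}\label{eq:series}
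h=k+\sum_{b\ge1}h_b\,k^{-b},\qquad q\nu=\rho\,dk,\qquad
\rho=1+\sum_{b\ge1}\rho_b\,k^{-b-1}.
\end{equation}
Each $\rho_b$ is an affine function of $p$ with coefficients in $\Q[\lambda]$.
Put
\begin{equation}\label{eq:Omega}
H_i=\frac{\psi^{(i)}}{\psi},\qquad
\Omega_{ij}=\psi^{(i)}\bar\psi^{(j)}=(-1)^j\,q\,H_i(z)H_j(-z),\qquad
\omega_i=\Omega_{i0}.
\end{equation}
Thus $H_0=1$ and $H_{i+1}=H_i'+hH_i$. The $H_i$ are the Fa\`a di Bruno iterates
of KP theory \cite{FRZ}, and $h_b$, $\rho_b$ are its two usual families of
conserved densities \cite{Wilson,Dickey}. We give $k$ weight $1$, and we give
the symbols $h_b^{(a)}$ and $\rho_b^{(a)}$ weight $a+b+1$. Then $H_i$ is
homogeneous of weight $i$, and $\rho$ is homogeneous of weight $0$.

\begin{lemma}[Polynomial products]\label{lem:products}
For $\sigma(z)\ne0$, the product $\Omega_{ij}$ is a polynomial on $X$ with
leading term $(-1)^jk^{2g+i+j}$, and $\omega_i$ vanishes on $D(z)$.
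\end{lemma}

\begin{proof}
The first expression for $\Omega_{ij}$ in \eqref{eq:Omega} is holomorphic at
finite points. The second is single-valued and has the stated leading term.
Finally, $\omega_i$ contains the factor $\bar\psi$, which vanishes on $D(z)$.
\end{proof}

The next lemma extracts the linear part of the KP bilinear identity
\cite{Dickey}. Let $\kappa$ be an indeterminate, and put
\[
\Delta_i=(\kappa+1)^i-\kappa^i .
\]
For $w\ge2$, define a linear map $\langle\,\cdot\,\rangle_w$ on polynomials in
$\kappa$ of degree at most $w-2$ by
\[
\langle\kappa^{b-1}\rangle_w=h_b^{(w-b-1)},\qquad 1\le b\le w-1 .
\]
We write $\equiv_w$ for equality up to a polynomial in the symbols of weight
less than $w$, with integer coefficients that do not depend on $\lambda$.

\begin{lemma}[Relations of a given weight]\label{lem:linear}
For every $w\ge2$,
\begin{align}
\rho_i^{(w-1-i)}&\equiv_w-\langle\Delta_i\rangle_w,&&1\le i\le w-1,\label{eq:lin1}\\
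\bigl\langle(\kappa+1)^i\Delta_n\bigr\rangle_w&\equiv_w0,&&0\le i\le w-n-1.\label{eq:lin2}
\end{align}
\end{lemma}

\begin{proof}
By induction on $i$,
\[
H_i=k^i+\sum_{l=0}^{i-1}\binom il k^l\,(h-k)^{(i-1-l)}+\cdots,
\]
where the omitted terms have degree at least two in the symbols. Let
$e\in\{0,n\}$ and $1\le e+i\le w-1$. The differential $k^eH_i\rho\,dk$ is
either $\omega_i\nu$ or $x\omega_i\nu$. It has no finite pole, so the
coefficient of $k^{-1}$ in $k^eH_i\rho$ vanishes. This coefficient is
homogeneous of weight $e+i+1$, and its linear part is
\[
\rho_{e+i}+\sum_{l=0}^{i-1}\binom il h_{e+l+1}^{(i-1-l)}.
\]
Differentiate $w-1-e-i$ times. Each nonlinear term then has total weight $w$,
so its factors have smaller weight. Hence
\[
\rho_{e+i}^{(w-1-e-i)}+\langle\kappa^e\Delta_i\rangle_w\equiv_w0 .
\]
The case $e=0$ is \eqref{eq:lin1}. For \eqref{eq:lin2}, subtract the case
$(e,i)=(n,i)$ from the case $(0,n+i)$, and use
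$\Delta_{n+i}-\kappa^n\Delta_i=(\kappa+1)^i\Delta_n$.
\end{proof}

We also need Lagrange's bilinear concomitant, in the following form.

\begin{lemma}[Concomitant]\label{lem:concomitant}
For $0\le i,j\le n-1$, let $M_{ij}$ be the coefficient of $k^{n-1}$ in
$(-1)^jH_i(z)H_j(-z)\rho$. The matrix $M$ is invertible, and
\begin{equation}\label{eq:concomitant}
\sum_{i+j=n-1}(-1)^j\,\Omega_{ij}+\sum_{i+j<n-1}(M^{-1})_{ji}\,\Omega_{ij}=F_y .
\end{equation}
The entries of $M^{-1}$ are polynomials in the $\rho_b(z)$ and in the
$h_b^{(a)}(\pm z)$ with $a\le n-3$.
\end{lemma}

\begin{proof}
Let $R_1,\dots,R_n$ be the points over a generic value of $x$. By Lagrange
interpolation, $\sum_l\Omega_{ij}(R_l)/F_y(R_l)$ is the coefficient of
$y^{n-1}$ in $\Omega_{ij}$, which is a polynomial in $x$. Near $\infty$,
\[
\frac{\Omega_{ij}}{F_y}=\frac{(-1)^jH_i(z)H_j(-z)\rho}{n\,k^{n-1}}=O(k^{n-1}).
\]
Summing over the $n$ values of $k=x^{1/n}$ shows that this polynomial is the
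constant $M_{ij}$. Thus $M=\Psi\mathsf D^{-1}\bar\Psi^\trans$, where
$\Psi=[\psi^{(i)}(R_l)]_{i,l}$, $\bar\Psi=[\bar\psi^{(j)}(R_l)]_{j,l}$ and
$\mathsf D=\operatorname{diag}(F_y(R_l))$.

We have $M_{ij}=0$ for $i+j<n-1$ and $M_{ij}=(-1)^j$ for $i+j=n-1$. Hence
$\det M=\pm1$, and $(M^{-1})_{ji}$ equals $0$ for $i+j>n-1$ and $(-1)^j$ for
$i+j=n-1$. In particular $\Psi$ and $\bar\Psi$ are invertible, and
$\bar\Psi^\trans M^{-1}\Psi=\mathsf D$. The diagonal of this identity is
\eqref{eq:concomitant}. Each $M_{ij}$ has weight $i+j-n+1\le n-1$, so it
involves $h_b^{(a)}$ only for $a\le n-3$.
\end{proof}

Call a set $B$ of $g-n+1$ distinct finite points \emph{poised} if no nonzero
element of $\cL(2g-n-1)$ vanishes on it. By \eqref{eq:dimensions}, this says
that the interpolation determinant $\det[\varphi_j(R)]_{R\in B,\,j\le g-n+1}$
is nonzero. The next lemma shows that derivatives of order less than $m$ do not
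detect which point has been removed from a fibre.

\begin{lemma}[Divisors containing most of a fibre]\label{lem:fibre}
Suppose that the fibre $\Phi$ of $x$ over $x_0$ consists of $n$ distinct
points. Let $B,\bar B$ be sets of $g-n+1$ distinct finite points, and let
$Q\in\Phi\setminus B$ and $\bar Q\in\Phi\setminus\bar B$.
\begin{enumerate}
\item[(i)] The divisor $\Phi-Q+B$ is nonspecial if and only if $B$ is poised.
\item[(ii)] Suppose that $\sigma(z)\ne0$, $D(z)=\Phi-Q+B$ and
$D(-z)=\Phi-\bar Q+\bar B$. Then each $p_j^{(a)}(z)$ with $a<m$ is a polynomial
in $x_0$, the coordinates of the points of $B$ and $\bar B$, and the
reciprocals of their two interpolation determinants. This polynomial depends
only on $X$, $j$ and $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{(i)} An element of $\cL(2g+n-2)$ has degree at most $n-2$ in $y$. If it
vanishes at the $n-1$ points of $\Phi-Q$, it is therefore divisible by $x-x_0$.
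Since $Q\notin B$, we obtain
\begin{equation}\label{eq:divisible}
\begin{gathered}
f\in\cL(2g+n-2)\text{ vanishes on }\Phi-Q+B\\
\iff\quad f=(x-x_0)\hat f\text{ for a polynomial $\hat f$ vanishing on }B .
\end{gathered}
\end{equation}
Applying this to $f\in\cL(2g-1)$ proves (i).

\emph{(ii)} Both sets are poised by (i). Call a quantity \emph{controlled} if
it is a polynomial of the stated kind. Call a Laurent series controlled if all
its coefficients are. We show by induction that $\omega_i$ is controlled for
$0\le i\le n-2$.

We first check that the top $i+1$ Laurent coefficients of $\omega_i$ are
controlled. For $i=0$ the top coefficient is $1$. For $i\ge1$, the series
$q=\omega_0$ and $H_l=\omega_l/\omega_0$, $l<i$, are controlled by hypothesis.
The recursion for $H_l$ makes $h^{(a)}$ a polynomial in $H_1,\dots,H_{a+1}$, so
$h^{(a)}$ is controlled for $a\le i-2$. The top $i+1$ coefficients of $H_i$
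have weight at most $i$, so they involve only these derivatives. This proves
the claim for $\omega_i=qH_i$.

By Lemma~\ref{lem:products} and \eqref{eq:divisible},
$\omega_i=(x-x_0)\hat\omega_i$, where $\hat\omega_i$ has pole order $2g-n+i$
and vanishes on $B$. The top $i+1$ coefficients determine $\hat\omega_i$ modulo
$\cL(2g-n-1)$, and interpolation on $B$ determines the rest. Hence $\omega_i$
is controlled, which completes the induction.

The same argument applies at $-z$. By \eqref{eq:Omega}, $\Omega_{ij}$ is
therefore controlled for $i,j\le n-2$. Now
\[
q^{(a)}=\sum_{i+j=a}\binom ai\Omega_{ij},
\]
so $q^{(a)}$ is controlled for $a\le n-2$. If $n$ is even, this covers all
$a<m$. If $n$ is odd we also need $a=n-1$, where the only new contribution is
$\Omega_{n-1,0}+\Omega_{0,n-1}$. For odd $n$ these two terms enter
\eqref{eq:concomitant} with the same sign. All other terms of that identity are
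controlled, because $h^{(a)}(\pm z)$ is controlled for $a\le n-3$. So
$q^{(n-1)}$ is controlled as well. Finally, the $p_j^{(a)}$ are fixed linear
combinations of the Laurent coefficients of $q^{(a)}$.
\end{proof}

\section{Consecutive differences of powers}\label{sec:differences}

In view of Lemma~\ref{lem:linear}, we need to know how many consecutive
$\Delta_i$ span $\Q[\kappa]$ modulo $\Delta_n$. We begin with a positivity
statement. Its proof is the lattice-path method of Lindstr\"om and
Gessel--Viennot \cite{Lindstrom,GV}; nonnegativity alone is an instance of the
total positivity of Riordan arrays \cite{ChenWang}.

\begin{lemma}[Positive minors]\label{lem:paths}
Let $d,N\ge1$ and $\delta,e\in\{0,1\}$. Let $c_{ij}$ be the coefficient of
$t^{2i+e}$ in $(1+2t)^\delta(1+t)^d(t+t^2)^j$. Then
$\det[c_{ij}]_{i,j=0}^{N-1}>0$.
\end{lemma}

\begin{proof}
Consider lattice paths with steps $(0,1)$ and $(1,1)$. A diagonal step from
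height $d$ to height $d+1$ has weight $2$, and every other step has weight $1$.
Then $c_{ij}$ is the total weight of the paths from $(j,-j)$ to
$(2i+e,d+\delta)$. If $l>j$, a path from $(l,-l)$ reaches height $-j$ strictly
to the right of $(j,-j)$. Two paths cannot change order without sharing a
vertex. Hence every vertex-disjoint family joins the $j$th starting point to
the $j$th end point, and the determinant is the total weight of these families.
One such family exists: let path $j$ take $j+e$ diagonal steps and then only
vertical steps.
\end{proof}

\begin{lemma}[Spanning]\label{lem:span}
Let $n\ge2$, and define $m$ by \eqref{eq:m}. For every $i_0\ge0$, the
polynomials $\Delta_{i_0},\dots,\Delta_{i_0+m}$ span $\Q[\kappa]/(\Delta_n)$.
\end{lemma}

\begin{proof}
In the quotient, $\kappa$ and $\kappa+1$ are units. So $\Delta_i$ is defined
there for all integers $i$, and $\Delta_{i+n}=\kappa^n\Delta_i$. We may
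therefore take $i_0=-b$ with $0\le b\le n-1$. Put $d=n-b\ge1$ and
$\eta=m+1-n\in\{0,1\}$, and note that $d\equiv b+\eta\pmod2$. The quotient has
dimension $n-1$, so it suffices to show that the linear relations among
$\Delta_{-b},\dots,\Delta_{m-b}$ form a space of dimension at most $\eta+1$.

A relation is a Laurent polynomial $f=\sum_{i=-b}^{m-b}f_i\kappa^i$ such that
\begin{equation}\label{eq:difference}
f(\kappa+1)-f(\kappa)=\frac{\Delta_n(\kappa)\,G(\kappa)}{\kappa^b(\kappa+1)^b}
\end{equation}
for some polynomial $G$. The left side is $O(\kappa^{m-b-1})$ at infinity, so
$\deg G\le b+\eta-1$. Also $G=0$ only when $f$ is constant. Add the values of
\eqref{eq:difference} at $\kappa=t$ and $\kappa=t-1$. The left side becomes
$f(t+1)-f(t-1)$, which is regular at $t=0$. Modulo $t^n$ we have
$\Delta_n(t)\equiv(1+t)^n$ and $\Delta_n(t-1)\equiv-(t-1)^n$. Hence
\begin{equation}\label{eq:congruence}
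(1+t)^dG(t)\equiv(t-1)^dG(t-1)\pmod{t^b}.
\end{equation}
It remains to show that the solutions of \eqref{eq:congruence} with
$\deg G\le b+\eta-1$ form a space of dimension $\eta$.

This space is preserved by $G(t)\mapsto G(-1-t)$, as one sees by replacing $t$
with $-t$. It is therefore the direct sum of two parts, indexed by
$\delta\in\{0,1\}$, in which
\[
G(t)=(1+2t)^\delta\sum_{0\le 2j\le b+\eta-1-\delta}a_j\,(t+t^2)^j .
\]
For such $G$ we have $G(t-1)=(-1)^\delta G(-t)$. So \eqref{eq:congruence} says
that the coefficient of $t^l$ in $(1+t)^dG(t)$ vanishes whenever
$0\le l\le b-1$ and $l\equiv d+\delta+1\pmod2$. The map
$j\mapsto b+\eta-1-\delta-2j$ matches the unknowns $a_j$ with the integers of
this same parity in $[0,b+\eta-1]$. Thus each of the two systems has at least
as many unknowns as equations. By Lemma~\ref{lem:paths} its leading square
block is nonsingular, so its equations are independent. Together the two
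systems have $b+\eta$ unknowns and $b$ equations, which leaves dimension
$\eta$.
\end{proof}

\section{Main theorem}\label{sec:main}

\begin{theorem}[Determinant formula in mode powers]\label{thm:main}
Let $X$ be any smooth $(n,s)$ curve with $n<s$. Let $m=n-1$ if $n$ is even, and
$m=n$ if $n$ is odd.
\begin{enumerate}
\item[(i)] For $1\le j\le g$ and $l\ge1$ there is a polynomial $\cP_{jl}$ with
rational coefficients, depending only on $n,s,j,l$, such that
\begin{equation}\label{eq:rows}
\cR_j(\varphi_{g+l})=\cP_{jl}\bigl(\lambda;p,p',\dots,p^{(m)}\bigr).
\end{equation}
Hence, for every $K\ge1$,
\begin{equation}\label{eq:det}
\cS_K(z)=(-1)^{gK}\det\begin{pmatrix}
[\varphi_j(P_i)]&[\varphi_{g+l}(P_i)]\\[2pt]
\mathsf I_g&\bigl[\cP_{jl}(\lambda;p,p',\dots,p^{(m)})\bigr]\end{pmatrix},
\end{equation}
where $p$ is the affine function \eqref{eq:nodes} of the mode powers
$I_1,\dots,I_g$.
\item[(ii)] The order $m$ is optimal on $X$. At least one entry
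$\cR_j(y^{n-1})$ lies outside $\cA_{m-1}$. For every $K\ge n$ and generic
$P_1,\dots,P_K$, the product $\cS_K$ also lies outside $\cA_{m-1}$.
\item[(iii)] Every row entry, and hence every $\cS_K$, is a rational function
of $I_1,\dots,I_g$ and $I_1',\dots,I_g'$.
\end{enumerate}
\end{theorem}

The linear formula of \cite[Theorem~4.1]{Hesketh} for the column
$\varphi_{g+l}$ uses Kleinian functions with up to $l+1$ indices. Formula
\eqref{eq:rows} uses only the functions $\wp_{g\cdots gj}$ with at most $m+2$
indices, however large $l$ is. Part~(ii) concerns the sigma product itself, so
no other determinant and no larger set of nodes can lower the order.

\begin{proof}
We recover $h$ from $q$ one weight at a time, and read the rows from the
polynomials $\omega_i$. For the lower bound we use Lemma~\ref{lem:fibre} to
find either two arguments that $\cA_{m-1}$ does not separate, or a path to the
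theta divisor along which all its elements stay bounded.

\emph{(i)} Let $\cB$ be the $\Q$-algebra generated by the $\lambda_{ab}$ and
the $p_j^{(a)}$ with $a\le m$. It contains $\rho_i^{(a)}$ for all $i$ and all
$a\le m$.

\emph{Step 1: induction on weight.} We claim that all $h_b^{(a)}$ and
$\rho_b^{(a)}$ lie in $\cB$. Let $w\ge2$, and assume this for weights less than
$w$. By \eqref{eq:lin1},
\[
\langle\Delta_i\rangle_w\in\cB\qquad\text{for }\max(1,w-1-m)\le i\le w-1 .
\]
By \eqref{eq:lin2}, $\langle f\rangle_w\in\cB$ for every multiple
$f\in\Q[\kappa]$ of $\Delta_n$ of degree at most $w-2$. These two families span
all polynomials of degree at most $w-2$. For $w\le m+2$ this holds because
$\deg\Delta_i=i-1$, and for $w>m+2$ it follows from Lemma~\ref{lem:span}. So
every $h_b^{(a)}$ of weight $w$ lies in $\cB$. By \eqref{eq:lin1}, so does
every $\rho_b^{(a)}$ of weight $w$.

\emph{Step 2: the rows.} By Step~1, the Laurent coefficients of
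$\omega_{l-1}=qH_{l-1}$ lie in $\cB$. Removing leading terms one at a time
gives
\[
\omega_{l-1}=\varphi_{g+l}+\sum_{c<g+l}\alpha_{lc}\,\varphi_c,\qquad
\alpha_{lc}\in\cB .
\]
This polynomial vanishes on $D(z)$, so
\begin{equation}\label{eq:recursion}
\cR_j(\varphi_{g+l})=-\sum_{c<g+l}\alpha_{lc}\,\cR_j(\varphi_c).
\end{equation}
Since $\cR_j(\varphi_c)=\delta_{jc}$ for $c\le g$, induction on $l$ puts every
row entry in $\cB$. The operations in both steps are the same for all
$\lambda$. This proves \eqref{eq:rows}, and \eqref{eq:det} follows from
\eqref{eq:bordered}.

\emph{(ii)} Put $f_z=y^{n-1}-\sum_j\cR_j(y^{n-1})(z)\,\varphi_j$, which
vanishes on $D(z)$. We shall use the following observation.
\begin{equation}\label{eq:nofibre}
\text{No element of $y^{n-1}+\cL(2g-1)$ vanishes on the whole zero divisor of
$x-x_0$.}
\end{equation}
Indeed, such an element would be $x-x_0$ times a polynomial on $X$, whereas its
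coefficient of $y^{n-1}$ is $1$.

\emph{Step 3: two arguments with the same data, when $s=2n-1$.} Choose a fibre
$\Phi$ over $x_0$ with $n$ distinct points, and two of its points $Q\ne\bar Q$.
Put
\[
v=c+\frac1{x-x_0}\prod_{R\in\Phi\setminus\{Q,\bar Q\}}\bigl(y-y(R)\bigr),
\]
where $c$ is a generic constant if $n\ge3$, and $c=0$ if $n=2$. The finite
poles of $v$ are simple poles at $Q$ and $\bar Q$. At $\infty$ its leading term
is $k^{s(n-2)-n}=k^{2g-2n}$. It therefore has $2(g-n+1)$ finite zeros, and by
the choice of $c$ they are simple and lie outside $\Phi$.

If $f\in\cL(2g-n-1)$ vanishes at all these zeros, then $f/v$ lies in
$\cL(n-1)=\C$ and vanishes at $Q$, so $f=0$. The zeros therefore contain a
poised set $B$. Let $\bar B$ consist of the remaining zeros. By
Lemma~\ref{lem:fibre}(i), there are arguments $z$ and $\tilde z$ with
\[
D(z)=\Phi-Q+B,\qquad D(\tilde z)=\Phi-\bar Q+B .
\]
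The polynomial $(x-x_0)^2v$ has zero divisor $2\Phi-Q-\bar Q+B+\bar B$. By
Abel's theorem,
\[
D(-z)=\Phi-\bar Q+\bar B,\qquad D(-\tilde z)=\Phi-Q+\bar B .
\]
Lemma~\ref{lem:fibre}(ii) now shows that each element of $\cA_{m-1}$ takes the
same value at $z$ and $\tilde z$. If all $\cR_j(y^{n-1})$ lay in $\cA_{m-1}$,
then $f_z=f_{\tilde z}$ would vanish on all of $\Phi$. This contradicts
\eqref{eq:nofibre}.

\emph{Step 4: a path with bounded data, when $s\ne2n-1$.} In this case $2n-1$
is not a pole order, so $2g-2n$ is one. The differential $dx$ has $2g+n-1$
finite zeros, so $x$ has a finite ramification point $Q_0$. Choose a polynomial
$v$ of pole order exactly $2g-2n$, with simple zeros and with $v(Q_0)\ne0$. A
monomial plus a generic constant will do.

If $f\in\cL(2g-n-1)$ vanishes at all zeros of $v$, then $f/v\in\cL(n-1)$ is
constant. By \eqref{eq:dimensions}, there is therefore a set $C$ of $g-n$ zeros
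of $v$ such that the constant multiples of $v$ are the only elements of
$\cL(2g-n-1)$ vanishing on $C$. Let $\bar C$ consist of the other $g-n$ zeros.

Write $x=x(Q_0)+\tau^e$, $e\ge2$, in a local parameter $\tau$ at $Q_0$. For
small $\tau\ne0$, let $Q$ and $\bar Q$ be the points with parameters $\tau$ and
$\exp(2\pi\mathrm i/e)\,\tau$. They lie in one fibre $\Phi$, over some $x_0$,
and this fibre has $n$ distinct points. Put
\[
B=\bar Q+C,\qquad \bar B=Q+\bar C .
\]
The set $B$ is poised because $v(\bar Q)\ne0$. So there is an argument
$z=z(\tau)$ with $D(z)=\Phi-Q+B$. Abel's theorem for $(x-x_0)^2v$ gives
$D(-z)=\Phi-\bar Q+\bar B$. By Lemma~\ref{lem:fibre}(i), $\bar B$ is poised.
The elements of $\cL(2g-n-1)$ vanishing on $\bar C$ therefore form a line,
which is spanned by $v$.

As $\tau\to0$, the sets $B$ and $\bar B$ tend to $Q_0+C$ and $Q_0+\bar C$. Both
limits are poised, since $v(Q_0)\ne0$. By Lemma~\ref{lem:fibre}(ii), every
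element of $\cA_{m-1}$ stays bounded along $z(\tau)$. On the other hand,
$D(z(\tau))$ tends to $\Phi_0+C$, where $\Phi_0$ is the whole zero divisor of
$x-x(Q_0)$. If all $\cR_j(y^{n-1})$ stayed bounded, a subsequence of the
$f_{z(\tau)}$ would converge to an element of $y^{n-1}+\cL(2g-1)$ vanishing on
$\Phi_0$. This contradicts \eqref{eq:nofibre}.

\emph{Step 5: the mixing product.} Let $K\ge n$. Laplace expansion of
\eqref{eq:bordered} along the top rows gives
\[
\cS_K(z)=\sum_{T}\pm\det[\varphi_c(P_i)]_{1\le i\le K,\ c\in T}\;N_T(z).
\]
Here $T$ runs over the $K$-element subsets of $\{1,\dots,g+K\}$, and $N_T$ is
the complementary minor of the bottom rows. Up to sign, each $\cR_j(y^{n-1})$
is one of these minors. By Steps~3 and~4, there is a nonzero linear form on the
span of the $N_T$ that vanishes on the intersection of this span with
$\cA_{m-1}$. The top minors are linearly independent functions of
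$(P_1,\dots,P_K)$. Applying the form to $\cS_K$ therefore gives a nonzero
polynomial function of the points. Wherever this function does not vanish,
$\cS_K\notin\cA_{m-1}$.

\emph{(iii)} The vector $p(z)$ determines $q$, and $D(z)$ is part of the zero
divisor of $q$. So $p$ has finite fibres on the complement of the theta divisor
in the Jacobian. Hence $p_1,\dots,p_g$ is a transcendence basis of the field of
Abelian functions. Let $G_j(p,Y)$ be the minimal polynomial of $p_j'$ over
$\C(p)$. Differentiating $G_j(p,p_j')=0$ gives
\[
p_j''=-\frac{\sum_i p_i'\,(\partial G_j/\partial p_i)(p,p_j')}
{(\partial G_j/\partial Y)(p,p_j')},
\]
where the denominator is nonzero by separability. Thus the field $\C(p,p')$ is
closed under $\partial/\partial z_g$. It contains $\cA_m$, and so by (i) it
contains every row entry.
\end{proof}

\begin{corollary}[First derivatives]\label{cor:first}
All row entries are polynomials in the mode powers and their first derivatives
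if and only if $n=2$. On no curve are they all functions of the mode powers
alone.
\end{corollary}

\begin{proof}
We have $m=1$ for $n=2$ and $m\ge3$ otherwise. The powers are even in $z$,
whereas the row entries determine $D(z)$, and hence $z$ modulo periods.
\end{proof}

\begin{remark}[Finite procedure]
Each polynomial $\cP_{jl}$ is obtained in finitely many steps. At each weight
one solves a linear system over $\Q$ that depends only on $n$ and the weight.
One then expands $qH_i$ in monomials and applies \eqref{eq:recursion}. No step
divides by a function of $z$ or by the discriminant of the curve.
\end{remark}

\section{Application to composite modes and closed equations}\label{sec:application}

The row entries are coordinates on the affine Jacobian. This is a standard
property of Hilbert scheme charts \cite{Haiman}; compare also
\cite[\S2]{SmirnovZeitlin}. It extends Theorem~\ref{thm:main} to modes whose
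shifts do not come from single curve points.

\begin{proposition}[All Abelian functions]\label{prop:ring}
The algebra $\cA_d$ is the ring of all Abelian functions holomorphic on
$\{\sigma\ne0\}$ if and only if $d\ge m$. In particular, for arbitrary
$w_1,\dots,w_N\in\C^g$ with sum zero,
\[
\frac{\sigma(z+w_1)\cdots\sigma(z+w_N)}{\sigma(z)^N}\in\cA_m .
\]
\end{proposition}

\begin{proof}
Necessity is Theorem~\ref{thm:main}(ii). For sufficiency, recall that the $g$th
symmetric power of $X\setminus\{\infty\}$ is the Hilbert scheme of length-$g$
quotients of its coordinate ring. The Abel map identifies the complement of the
theta divisor with the open set on which $\varphi_1,\dots,\varphi_g$ give a
basis of the quotient. Over any base ring, such a quotient is the same thing as
a family of linear forms $\cR_1,\dots,\cR_g$ on the coordinate ring with
\[
\cR_j(\varphi_i)=\delta_{ij}\quad(i\le g),\qquad
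\cR_j(f\varphi)=\sum_{i=1}^g\cR_i(\varphi)\,\cR_j(f\varphi_i)
\quad\text{for all }f,\varphi .
\]
The second condition says that their common kernel is an ideal. Both conditions
are polynomial equations in the values $\cR_j(\varphi_c)$. These values
therefore generate the ring of regular functions on the open set, and they lie
in $\cA_m$ by Theorem~\ref{thm:main}(i). The displayed quotient is Abelian by
the quasi-periodicity of $\sigma$.
\end{proof}

\begin{corollary}[Closed equations for the powers]\label{cor:closed}
The mode powers satisfy a system
\[
I_l^{(d+1)}=G_l\bigl(I,I',\dots,I^{(d)}\bigr),\qquad 1\le l\le g,
\]
identically in $z$ and with polynomial $G_l$, if and only if $d\ge m$. With
rational $G_l$ they satisfy such a system for $d=1$.
\end{corollary}

\begin{proof}
A polynomial system exists exactly when $\cA_d$ is closed under
differentiation. This holds for $d\ge m$ by Proposition~\ref{prop:ring}. If it
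held for some $d<m$, then $\cA_{m-1}=\cA_m$, contrary to
Theorem~\ref{thm:main}. The rational system was found in the proof of
Theorem~\ref{thm:main}(iii).
\end{proof}

The upper bound does not depend on having a plane model.

\begin{proposition}[Arbitrary pointed curves]\label{prop:general}
Let $Y$ be a compact Riemann surface of genus $g\ge1$ with Riemann theta
function $\theta$. Let $x$ be a function on $Y$ whose only pole is a point
$\infty$, of order $n$, and define $m$ by \eqref{eq:m}. Let $\partial$ be
differentiation along the tangent to the Abel image of $Y$ at $\infty$. Then
the functions
\[
\partial^{a+1}\partial_j\log\theta,\qquad 1\le j\le g,\quad 0\le a\le m,
\]
generate the ring of Abelian functions holomorphic on $\{\theta\ne0\}$.
\end{proposition}

\begin{proof}
Put $k=x^{1/n}$, and translate $\theta$ so that $\theta(z-A(P))$ vanishes on
$D(z)$. Let $r=k+O(k^{-1})$ be the normalized second-kind integral with its
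only pole at $\infty$. Scale $\partial$ so that
$h=\partial\log(\theta(z+A(P))/\theta(z))+r(P)$ is single-valued. With $E$ the
prime form, let $\rho\,dk$ be the constant multiple of
\[
\frac{\theta(z+A(P))\,\theta(z-A(P))}{\theta(z)^2E(P,\infty)^2}
\]
that has leading term $dk$. By \cite[Corollary~2.12]{Fay}, it equals $dr$ plus
a constant multiple of $\sum_j(\partial\partial_j\log\theta)\,du_j$.

As in Lemma~\ref{lem:products}, the differential $H_i\rho\,dk$ vanishes on
$D(z)$, and its only pole is at $\infty$, of order $i+2$. These facts and
$x=k^n$ are all that Lemma~\ref{lem:linear} and Steps~1 and~2 use, once
$\Q[\lambda]$ is replaced by $\C$. So the algebra in question contains the
remainder modulo $D(z)$ of every differential that is holomorphic away from
$\infty$. Such differentials form an invertible module over the coordinate ring
of $Y\setminus\{\infty\}$. Its length-$g$ quotients are again parametrized by
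the symmetric power, so the proof of Proposition~\ref{prop:ring} applies with
$du_j$ in place of $\varphi_j$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Hyperelliptic curves}

For $n=2$ we have $M_{11}=0$, and \eqref{eq:concomitant} reads
$\Omega_{10}-\Omega_{01}=F_y$. Since $\Omega_{10}+\Omega_{01}=q'$, we get
$\omega_1=\frac12(F_y+q')$. Thus $D(z)$ is cut out by $q=0$ and $F_y=-q'$. This
recovers \cite[Proposition~5.1]{Hesketh}, with $m=1$.

\subsection{Trigonal curves}

Let $n=3$. The relation of weight two is $h_1=-\rho_1$, and $\rho_1$ is $-p_g$
plus a constant. Hence $M_{12}=M_{21}=0$ and $M_{22}=-3\rho_1$, and
\eqref{eq:concomitant} becomes
\begin{equation}\label{eq:trigonal-concomitant}
q''-3\Omega_{11}+3\rho_1q=F_y .
\end{equation}
Put $W=\Omega_{10}-\Omega_{01}$. From $q'^2-W^2=4q\,\Omega_{11}$ and
$\omega_2=\omega_1'-\Omega_{11}$ we obtain, for every $s$,
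\begin{equation}\label{eq:trigonal}
\begin{gathered}
W^2=q'^2+\tfrac43\,q\,(F_y-q''-3\rho_1q),\\
\omega_1=\tfrac12(q'+W),\qquad
\omega_2=\tfrac13F_y+\tfrac16q''+\tfrac12W'-\rho_1q .
\end{gathered}
\end{equation}
The leading term of $W$ is $2k^{2g+1}$, so its coefficients follow from the
first equation without division by any function of $z$. They use two
derivatives of $p$. The third derivative enters through $W'$.

\begin{example}[Three points on a $(3,4)$ curve]\label{ex:34}
Take the curve $y^3=x^4+\lambda_9x+\lambda_{12}$ of \cite[\S6.3]{Hesketh}. Here
$p_j=\wp_{3j}$, $\rho_1=-p_3$, and
\[
q=x^2-p_3y-p_2x-p_1,\qquad W=2xy-W_3y-W_2x-W_1 .
\]
Comparing the coefficients of $xy^2$, $x^2y$, $x^3$ and $xy$ in the first
equation of \eqref{eq:trigonal} gives, in turn,
\[
W_3=p_2,\qquad W_2=2p_3^2-\tfrac13p_3'',\qquad p_2''=6p_2p_3,\qquad
W_1=p_2p_3^2+\tfrac16p_2p_3''-\tfrac12p_2'p_3' .
\]
For points $P_i=(x_i,y_i)$, formula \eqref{eq:det} with $K=3$ is therefore
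\[
\det\begin{pmatrix}
1&x_1&y_1&x_1^2&x_1y_1&y_1^2\\
1&x_2&y_2&x_2^2&x_2y_2&y_2^2\\
1&x_3&y_3&x_3^2&x_3y_3&y_3^2\\[2pt]
1&0&0&p_1&\frac12(p_1'+W_1)&\frac16p_1''+\frac12W_1'\\[3pt]
0&1&0&p_2&\frac12(p_2'+W_2)&\frac16p_2''+\frac12W_2'\\[3pt]
0&0&1&p_3&\frac12(p_3'+W_3)&\frac16p_3''+\frac12W_3'
\end{pmatrix}=-\cS_3(z).
\]
Comparison with the linear rows in \cite{Hesketh} gives $W_j=\wp_{2j}$. The
formula for $W_2$ is then the known relation
$\wp_{3333}=6\wp_{33}^2-3\wp_{22}$ \cite{EEMOP}.
\end{example}

\emph{Optimality.} On this curve Step~4 has $v=1$. Let $b_1,b_2,b_3$ be the
values of $y$ over $x_0$, with $Q=(x_0,b_1)$ and $\bar Q=(x_0,b_2)$. At the
argument with $D(z)=\Phi-Q+\bar Q$ we have $\Omega_{10}=(x-x_0)(y-b_2)$ and
$\Omega_{01}=-(x-x_0)(y-b_1)$. With \eqref{eq:trigonal-concomitant} this gives
\[
q=(x-x_0)^2,\qquad q'=(b_1-b_2)(x-x_0),\qquad q''=3(b_1+b_2)y-3b_1b_2 .
\]
Interpolation on $D(z)$, which contains $\bar Q$ twice, gives
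\[
\cR_2(y^2)=\frac{(b_2-b_3)(4x_0^3+\lambda_9)}{3b_2^2}.
\]
As $x_0$ approaches a root of $x^4+\lambda_9x+\lambda_{12}$, the coefficients
of $q$, $q'$ and $q''$ stay bounded, while $\cR_2(y^2)$ grows like $1/b_2$.

\subsection{Tetragonal curves}

For $n=4$ the optimal order is again three. Lemma~\ref{lem:span} is first
needed at weight six, where it amounts to the identity
\[
\Delta_1=10\Delta_3-24\Delta_5+15(2\kappa+1)\Delta_4 .
\]
Lemma~\ref{lem:linear} turns this into
$\rho_1^{(4)}\equiv_610\rho_3''-24\rho_5$, which eliminates the fourth
derivative of $p_g$.

\section{Discussion}\label{sec:discussion}

The mode-power form of the determinant exists on every $(n,s)$ curve, and its
derivative order is governed by the number of sheets alone. The hyperelliptic
formula of \cite{Hesketh} is polynomial and uses only first derivatives. For
$n\ge3$ either feature can be kept, but not both. A polynomial formula needs
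order $m$, and a first-order formula needs denominators. The new rows are
nonlinear in general, so the linear Kleinian rows remain the natural choice when
all mixed derivatives are available.

The optimality statement concerns derivatives in the propagation direction and
products with $K\ge n$. Shorter products can need less: by
\eqref{eq:trigonal}, order two suffices for $n=3$ and $K=2$. We have not
determined the least order for each $K<n$, or the least order when derivatives
in several directions are admitted. For the general pointed curves of
Proposition~\ref{prop:general} we have proved only the upper bound.

\end{document}
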